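\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarka}[theorem]{Remark}
\newenvironment{remark}{\begin{remarka}\rm}{\end{remarka}}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\hfill\rule{2mm}{2mm}\par\medskip}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}

\title{\bf A short induction for large independent sets in powers of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghandehari and Hatami proved that an independent set of nearly
maximum size in $K_r^n$ is close to a maximum one, with a bound that
is uniform in $r$ and $n$. We give a short proof of their theorem,
with better constants, which uses only averaging and the
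Cauchy--Schwarz inequality.
\end{abstract}

\noindent{\sc Keywords:} independent sets, weak product, stability,
second moment method.

\section{Introduction}\label{intro}

Let $r\ge3$ and $n\ge1$. The $n$th \emph{weak power} $G=K_r^n$ of the
complete graph $K_r$ has vertex set $\Z_r^n$, and $x$ is adjacent to
$y$ when $x_i\ne y_i$ for all $i$. Write $\mu(A)=|A|/r^n$ for a set
$A$ of vertices.

The sets $I_{i,a}=\{x:x_i=a\}$, which we call \emph{stars}, are
independent and have measure $1/r$. No independent set is larger,
since the cosets of the subgroup generated by $(1,\ldots,1)$
partition $G$ into cliques of size $r$. Greenwell and
Lov\'asz~\cite{GL} showed that every maximum independent set is a
star. Alon, Dinur, Friedgut and Sudakov proved that this description
is stable.

\begin{known}[\cite{ADFS}]\label{thA}
For each $r\ge3$ there is a number $M(r)$ such that every independent
set $J$ of $K_r^n$ with $\mu(J)=(1-\epsilon)/r$ satisfies
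$\mu(J\triangle I)\le M(r)\epsilon/r$ for some star $I$.
\end{known}

Here $\triangle$ is the symmetric difference. Ghandehari and Hatami
removed the dependence of $M$ on $r$.

\begin{known}[\cite{GH}]\label{thB}
Let $r\ge20$ and $0<\epsilon<10^{-9}$. Every independent set $J$ of
$K_r^n$ with $\mu(J)=(1-\epsilon)/r$ satisfies
$\mu(J\triangle I)<40\epsilon/r$ for some star $I$.
\end{known}

Both proofs show that the Fourier expansion of the indicator of $J$
is concentrated on the first two levels, and then establish a
structure theorem of Friedgut--Kalai--Naor type~\cite{FKN} for such
functions. In~\cite{GH} the second step relies on Bennett's
inequality. Later, Brakensiek~\cite{Br} gave a combinatorial proof of
a stronger result: if $\mu(J)>(3r-2)/r^3$, then
$\mu(J\setminus I)\le4\epsilon^{\eta}$ for some star $I$, where
$\eta=\log r/\log\frac{r}{r-1}$. His proof uses compressions, a sharp
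vertex-isoperimetric inequality and a recursion for the isoperimetric
profile of $K_r^n$. Alon and Defant~\cite{AD} extended his method to
products of complete multipartite graphs.

The purpose of this paper is to prove Theorem~\ref{thB} with none of
these tools. We obtain it in the following form.

\begin{theorem}\label{main}
Let $r\ge11$ and $0\le\epsilon\le1/4$. If $J$ is an independent set
of $K_r^n$ with $\mu(J)\ge(1-\epsilon)/r$, then some star $I$
satisfies
$$|J\cap I|\ge(1-2\epsilon)|I|.$$
In particular, if $\mu(J)=(1-\epsilon)/r$, then
$\mu(J\triangle I)\le3\epsilon/r$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains Theorem~\ref{thB}, and for $\epsilon=0$
it gives $J=I$. For $\epsilon>1/4$, any star satisfies
$\mu(J\triangle I)\le(2-\epsilon)/r<7\epsilon/r$. The restriction on
$r$ serves only to shorten the proof: a few more lines, given in
Section~\ref{small}, cover every $r\ge3$. We do not recover the
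exponent or the range of $\epsilon$ in~\cite{Br}.
\end{remark}

A vertex outside a star $I$ has $(1-1/r)^{n-1}|I|$ neighbours in $I$,
and if this vertex belongs to $J$, then none of them does. As
in~\cite{GH}, this gives an exact statement for small $\epsilon$.

\begin{corollary}
If $r\ge11$ and $0\le\epsilon<\frac14(1-1/r)^{n-1}$, then every
independent set of $K_r^n$ of measure at least $(1-\epsilon)/r$ is
contained in a star.
\end{corollary}

The proof of Theorem~\ref{main} is an induction on $n$. Each diagonal
$\{x:x_n=x_{n-1}+t\}$ is a copy of $K_r^{n-1}$, and $J$ is at least
as dense in one of them as it is in $G$. The induction hypothesis
then shows that $J$ fills at least half of an intersection of two or
three stars. One lemma, applied twice, finishes the proof. It shows
first that $J$ almost lies in the union of these stars, and then that
$J$ almost fills one of them.

The closest earlier argument is that of Brakensiek
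\cite[Section~3.2]{Br}. He too uses induction on $n$, covers most of
$J$ by few stars, and uses expansion to turn a rough approximation by
a star into a good one. Similar bootstrapping appears in~\cite{EKL}.
His induction applies to compressed sets, and a further argument is
needed to pass to arbitrary ones. The new point here is the
restriction to a diagonal. It applies to every independent set, and
after it a second moment bound is all the expansion we need. For an
inductive treatment of the case $\epsilon=0$, see also~\cite{AY}.

Section~\ref{background} fixes notation and recalls the second moment
bound. Section~\ref{results} contains the proofs, and
Section~\ref{future} lists some questions.

\section{Background}\label{background}

The \emph{density} of $J$ in a nonempty set $C$ is
$\mu(J\mid C)=|J\cap C|/|C|$. For a star $I$ we have
$\mu(J\mid I)=r\mu(J\cap I)$. If $C$ is partitioned into nonempty
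parts, then the density of $J$ in some part is at least its density
in $C$. A \emph{subcube of codimension $k$} is an intersection of $k$
stars that fix distinct coordinates.

Consider $N$ pairwise independent events, each of probability $q$,
and let $Z$ be the number of them that occur. Then $\E Z=Nq$ and
$\E Z^2\le Nq+(Nq)^2$. By the Cauchy--Schwarz inequality,
$(\E Z)^2\le\Pr[Z>0]\,\E Z^2$. This gives the standard bound
\begin{equation}\label{second}
\Pr[Z=0]\le\frac{1}{1+Nq},
\end{equation}
which is trivial when $q=0$.

\section{Main results}\label{results}

An independent set that is dense in a subcube has little room outside
the stars defining that subcube. The following lemma makes this
precise.

\begin{lemma}\label{key}
Let $r\ge3$, and let $J$ be an independent set of $K_r^n$. Let
$I_1,\ldots,I_k$ be $k\ge1$ stars that fix distinct coordinates, and
suppose that $\mu(J\mid I_1\cap\cdots\cap I_k)\ge p>0$. Then
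$$r\,\mu\bigl(J\setminus(I_1\cup\cdots\cup I_k)\bigr)
\le\frac{1-p}{(r-1)p}.$$
\end{lemma}

\begin{remark}
In substance, Lemma~\ref{key} is Tanner's eigenvalue bound for vertex
expansion~\cite{Tanner}, applied to $K_r^{n-k}$. The proof we give
does not use eigenvalues.
\end{remark}

We first deduce Theorem~\ref{main}. The lemma is proved in
Section~\ref{lemmaproof}.

\medskip
\begin{proof}[Proof of Theorem~\ref{main}]
We prove the first assertion by induction on $n$, with $r$ and
$\epsilon$ fixed. For $n=1$ the stars are the single vertices, and
$J$ is nonempty, so $J$ contains a star. Let $n\ge2$.

\smallskip
\emph{Step 1: a dense subcube.}
The diagonals $H_t=\{x:x_n=x_{n-1}+t\}$, $t\in\Z_r$, partition $G$.
Choose $t$ with $\mu(J\mid H_t)\ge\mu(J)$. Two vertices of $H_t$
differ in coordinate $n$ exactly when they differ in coordinate
$n-1$. Hence deleting the last coordinate is an isomorphism from the
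subgraph induced on $H_t$ onto $K_r^{n-1}$. By the induction
hypothesis, there are $i\le n-1$ and $a\in\Z_r$ with
$$\mu(J\mid H_t\cap I_{i,a})\ge1-2\epsilon\ge\tfrac12.$$
If $i=n-1$, then $H_t\cap I_{i,a}$ is a subcube of codimension $2$.
Otherwise it is the disjoint union of the subcubes
\begin{equation}\label{cubes}
C_b=\{x:x_i=a,\ x_{n-1}=b,\ x_n=b+t\},\qquad b\in\Z_r.
\end{equation}
In both cases, $J$ has density at least $1/2$ in a subcube
$I_1\cap\cdots\cap I_k$ of codimension $k\le3$.

\smallskip
\emph{Step 2: choosing a star.}
Lemma~\ref{key} with $p=1/2$ gives
$$\sum_{j=1}^k\mu(J\mid I_j)
\ge r\mu(J)-r\mu\bigl(J\setminus(I_1\cup\cdots\cup I_k)\bigr)
\ge\frac34-\frac1{r-1}\ge\frac6{r-1},$$
where the last inequality holds because $r\ge11$. So one of these
stars, say $I$, has $p:=\mu(J\mid I)\ge2/(r-1)$.

\smallskip
\emph{Step 3: the star is almost full.}
Lemma~\ref{key}, applied to $I$ alone, gives
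\begin{equation}\label{boot}
1-\epsilon\le r\mu(J)=p+r\mu(J\setminus I)\le p+\frac{1-p}{(r-1)p}.
\end{equation}
The right-hand side is at most $p+(1-p)/2$, so $p\ge1-2\epsilon$.
This completes the induction.

\smallskip
Finally, if $\mu(J)=(1-\epsilon)/r$, then
$r\mu(J\triangle I)=(1-\epsilon)+1-2\mu(J\mid I)\le3\epsilon$.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}\label{lemmaproof}

Let $C=I_1\cap\cdots\cap I_k$, and let $D$ be the complement of
$I_1\cup\cdots\cup I_k$. Put $d=r-1$ and $N=d^2$. We construct a
uniform point $x$ of $C$ together with $N$ neighbours
$y^1,\ldots,y^N$ of $x$ that are pairwise independent and uniform in
$D$. The coordinates are chosen independently of each other, as
follows.
\begin{itemize}
\item If coordinate $i$ is fixed in $C$, let $x_i$ be its fixed value.
Choose $y_i^1,\ldots,y_i^N$ independently and uniformly from
$\Z_r\setminus\{x_i\}$.
\item Otherwise, choose $x_i$ uniformly from $\Z_r$. Let
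$(y_i^1,\ldots,y_i^N)$ be a uniformly random ordering of a list that
contains each of the $d$ elements of $\Z_r\setminus\{x_i\}$ exactly
$d$ times.
\end{itemize}
In the second case, for $u\ne v$ we have
$$\Pr[y_i^u=y_i^v]=\frac{d-1}{d^2-1}=\frac1r.$$
The distribution of $(y_i^u,y_i^v)$ is also invariant under
permuting the symbols of $\Z_r$, so it is uniform on $\Z_r^2$.
Therefore $(y^u,y^v)$ is uniform on $D\times D$, as required.

Let $q=\mu(J\mid D)$, and let $Z$ be the number of indices $u$ with
$y^u\in J$. Every $y^u$ is adjacent to $x$, so $x\in J$ forces $Z=0$.
By~(\ref{second}),
$$p\le\Pr[x\in J]\le\Pr[Z=0]\le\frac1{1+d^2q},$$
that is, $q\le(1-p)/(d^2p)$. Since $\mu(D)=(d/r)^k\le d/r$, we
conclude that $r\mu(J\cap D)\le dq\le(1-p)/(dp)$.
\hfill\rule{2mm}{2mm}

\subsection{Small values of $r$}\label{small}

The proof of Theorem~\ref{main}, and so of Theorem~\ref{thB}, is now
complete. To obtain a bound for all $r$, Ghandehari and Hatami appeal
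to Theorem~\ref{thA} when $r<20$. A more careful Step~2 makes this
unnecessary.

\begin{theorem}\label{all}
Let $r\ge3$ and $0\le\epsilon\le1/100$. If $J$ is an independent set
of $K_r^n$ with $\mu(J)\ge(1-\epsilon)/r$, then
$\mu(J\mid I)\ge1-5\epsilon$ for some star $I$.
\end{theorem}

\begin{proof}
We use the same induction, with the same base case.
By~(\ref{boot}), it is enough to find a star in which the density $p$
of $J$ satisfies $(r-1)p\ge5/4$. As in Step~1, $J$ has density at
least $1-5\epsilon\ge0.95$ in some set $H_t\cap I_{i,a}$ with
$i\le n-1$.

Suppose that $i=n-1$, so that this set is a subcube $I_1\cap I_2$.
Lemma~\ref{key} gives $r\mu(J\setminus(I_1\cup I_2))\le1/38<0.04$. By
inclusion--exclusion,
$$\mu(J\mid I_1)+\mu(J\mid I_2)\ge0.99-0.04+\frac{0.95}{r}
=0.95\,\frac{r+1}{r}.$$
So one of the two stars has
$(r-1)p\ge0.95\,\frac{r^2-1}{2r}\ge0.95\cdot\frac43>\frac54$.

Suppose that $i\le n-2$. The average density of $J$ in the
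subcubes~(\ref{cubes}) is at least $0.95$, so fewer than $r/3$ of
these densities are below $0.85$. As $2r/3\ge2$, we can choose three
values of $b$ with $\mu(J\mid C_b)\ge0.85$. For any
$x\notin I_{i,a}$, one of these values differs from both $x_{n-1}$
and $x_n-t$, and then $x$ lies in none of the stars defining $C_b$.
Applying Lemma~\ref{key} to the three subcubes gives
$$r\mu(J\setminus I_{i,a})\le3\cdot\frac{0.15}{2\cdot0.85}<0.3.$$
So the star $I_{i,a}$ has $p\ge0.69$, and $(r-1)p>5/4$.
\end{proof}

When $\mu(J)=(1-\epsilon)/r$, Theorem~\ref{all} gives
$\mu(J\triangle I)\le9\epsilon/r$ for $\epsilon\le1/100$. For larger
$\epsilon$ we have the trivial bound $2/r$. Hence Theorem~\ref{thA}
holds with $M(r)=200$ for every $r\ge3$.

\section{Future Directions}\label{future}

Brakensiek's theorem applies to all independent sets of measure
greater than $(3r-2)/r^3$. It would be interesting to know whether
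restriction to diagonals, together with a sharper form of
Lemma~\ref{key}, reaches this threshold without compressions.

Diagonals are available in the weak powers of any vertex-transitive
graph $\Gamma$. For an automorphism $\sigma$ of $\Gamma$, the set
$\{x:x_n=\sigma(x_{n-1})\}$ induces a copy of $\Gamma^{n-1}$, and
these copies cover all vertices equally often. One may therefore ask
which of the results of~\cite{ADFS} for other base graphs have proofs
of the present kind.

The conjecture of Cameron and Ku on intersecting families of
permutations, which is discussed at the end of~\cite{GH}, was proved
by Ellis~\cite{Ellis}. Another proof appears in~\cite{EFF}. We do not
know whether Step~1 has a useful analogue in the symmetric group.

\end{document}
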